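\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Extremal $q$-colorings of graphs with a given number of vertices and edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the 1980s Linial and Wilf asked which graphs with $n$ vertices and $m$ edges have the most proper $q$-colorings. For $q\geq 3$ exact answers have been known only for special ranges of $m$, and in general the extremal graphs have been known only up to $o(n^2)$ edges.

We prove an exact structure theorem that holds for all $n$, $m$ and $q$. Take a complete multipartite graph, place a complete bipartite graph inside one of its parts, and add $O_q(1)$ vertices, each joined to a union of the resulting classes. The maximum is always attained by a graph obtained from one of these, either by deleting the edges of a single star or by changing $O_q(1)$ edges. If $m$ is at most the number of edges of the Tur\'an graph $T_{q-1}(n)$, then every extremal graph arises in this way. It follows that for each fixed $q$ the Linial--Wilf problem can be solved exactly in time polynomial in $n$.

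We also determine the maximum number of colorings up to a factor depending only on $q$, in place of the previous factor $e^{o(n)}$. Finally, we prove Lazebnik's conjecture that $T_r(n)$ is the unique extremal graph for its order and size when $r$ is large, $q\geq 100r^2/\log r$ and $n$ is large.
\end{abstract}

\section{Introduction and statement of results}

Let $G$ and $H$ be finite graphs, with $G$ simple. An {\em $H$-coloring} of $G$ is a function $V(G)\to V(H)$ that sends edges to edges, and $\hom(G,H)$ is the number of such functions. When $H$ is the complete graph $K_q$ these are the proper colorings of $G$ with colors from $[q]=\{1,\ldots,q\}$.

A large literature seeks the member of a given family of graphs that has the most $H$-colorings (see the survey \cite{Cutler}). Among trees it is always the star, by a theorem of Sidorenko \cite{Sidorenko}. Engbers and Galvin \cite{EngbersGalvin} gave a stability proof of this for large trees and carried the method over to $2$-connected graphs. Later work includes that of Guggiari and Scott \cite{GuggiariScott} on connected graphs of given minimum degree, and that of Sah, Sawhney, Stoner and Zhao \cite{SSSZ} on regular graphs.

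This paper concerns the problem that, as Engbers and Galvin recount, prompted much of this activity. Linial \cite{Linial} and Wilf \cite{Wilf} asked for the graphs that maximize $\hom(G,K_q)$ among all graphs with $n$ vertices and $m$ edges. We call these graphs {\em extremal}, and we write $f_q(n,m)$ for the maximum. Let $T_r(n)$ be the $r$-partite Tur\'an graph and let $t_r(n)$ be its number of edges. We always assume $0\le m\leq t_q(n)$, since otherwise there are no colorings. Note that $f_q(n,m)$ is also the maximum over graphs with at least $m$ edges.

Lazebnik \cite{Lazebnik} solved the case $q=2$. Loh, Pikhurko and Sudakov \cite{LPS} showed that if $q\geq 3$, $m$ is large and $m/n^2$ is below a threshold of about $1/(q\log q)$, then every extremal graph consists of a complete bipartite graph with a star removed, together with isolated vertices. For $q=3$ they reached all large $m\leq n^2/4$, where a complete bipartite graph with a pendant edge can also be extremal. The other exact results for large graphs concern the single values $m=t_r(n)$, and we return to them below.

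For general $m$ only approximate answers have been available. For a real vector $x=(x_A)$ indexed by the non-empty subsets of $[q]$, put
\[
w(x)=\sum_A x_A\log|A|,\qquad e(x)=\sum_{\{A,A'\}:\,A\cap A'=\emptyset}x_Ax_{A'}.
\]
(All logarithms are natural.) Let $\OPT_q(\gamma)$ be the maximum of $w(\alpha)$ over probability vectors $\alpha$ with $e(\alpha)\geq\gamma$, and call the maximizers {\em optimal} for $\gamma$. Using the regularity lemma, it is shown in \cite{LPS} that $\log f_q(n,m)=n\OPT_q(m/n^2)+o(n)$. Ma and Naves \cite{MaNaves} found the possible supports of optimal vectors, and in this way described the extremal graphs up to $o(n^2)$ edges.

Our first result replaces the error $o(n)$ by a constant. It has a version for every loopless $H$. A {\em list assignment} $L$ gives each of $n$ vertices a non-empty subset of $V(H)$. Let $K(L)$ be the graph in which $u$ and $v$ are adjacent when every element of $L(u)$ is adjacent in $H$ to every element of $L(v)$.

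\begin{theorem}\label{thm-count}
Let $H$ be a loopless graph on $q$ vertices. Let $M$ be the maximum of $\prod_v|L(v)|$ over the list assignments on $n$ vertices for which $K(L)$ has at least $m$ edges, with $M=0$ if there are none. Then the maximum of $\hom(G,H)$ over graphs $G$ with $n$ vertices and $m$ edges lies between $M$ and $q^q4^{q^2}M$. Moreover, for all $n$ and all $m\leq t_q(n)$,
\[
\log f_q(n,m)=n\OPT_q(m/n^2)+O_q(1).
\]
\end{theorem}

The graphs in our structural results are built as follows.

\begin{definition}
A {\em $k$-labeling} $J$ gives each vertex $v$ a non-empty set $J(v)\subseteq[k]$. In the graph $K(J)$, two vertices are adjacent if and only if their labels are disjoint. The labeling is {\em $C$-standard} if all but at most $C$ vertices have one of the labels $\{1\},\ldots,\{k\},\{1,2\}$.
\end{definition}

If $J$ is $0$-standard, then $K(J)$ is a complete multipartite graph with a (possibly empty) complete bipartite graph placed inside one part. That part consists of the vertices labeled $\{1\}$, $\{2\}$ or $\{1,2\}$.

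Our second result is a stability theorem on the same scale as Theorem \ref{thm-count}.

\begin{theorem}\label{thm-stability}
For $q\geq2$ and $\varepsilon>0$ there is a constant $C$ with the following property. If $G$ has $n$ vertices and $m\leq t_q(n)$ edges, and $\hom(G,K_q)\geq\varepsilon f_q(n,m)$, then for some $k\leq q$ and some $k$-labeling $J$ the graph $G$ is obtained from $K(J)$ by adding at most $C$ edges and deleting at most $Cn$ edges.
\end{theorem}

Our main result gives the exact structure, with no restriction on $n$ or $m$.

\begin{theorem}\label{thm-exact}
For each $q\geq2$ there is a constant $C$ with the following property. Let $\mathcal S$ be the family of graphs that can be obtained from $K(J)$, for some $C$-standard $k$-labeling $J$ with $k\leq q$, either
\begin{itemize}
\item[(a)] by deleting a set of edges that all meet one vertex, or
\item[(b)] by adding and deleting at most $C$ edges in total.
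\end{itemize}
Then for all $n$ and all $m\leq t_q(n)$, some extremal graph belongs to $\mathcal S$. If $m\leq t_{q-1}(n)$, then every extremal graph belongs to $\mathcal S$.
\end{theorem}

The two alternatives are the general forms of the missing star and the pendant edge found in \cite{LPS}. The last sentence of the theorem cannot be extended to all $m\le t_q(n)$. Indeed, if $n$ is large and $m=t_q(n)-\lfloor\sqrt n\rfloor$, then every $q$-colorable graph with $m$ edges has exactly $q!$ colorings, and so every $m$-edge spanning subgraph of $T_q(n)$ is extremal.

Theorem \ref{thm-exact} leaves only a bounded number of integer parameters to be chosen. We do not give a formula for the best choice; as observed in \cite{LPS}, there are number-theoretic obstacles to doing so. It can, however, be found efficiently. Up to isomorphism, a member of $\mathcal S$ is specified by the number of vertices with each label, the number of leaves of the deleted star with each label, and a bounded amount of further data. Its vertices fall into boundedly many classes with identical neighborhoods, so its colorings are counted by a bounded sum of products of numbers of surjections. This gives the following.

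\begin{corollary}
For each fixed $q$ there is an algorithm that, given $n$ and $m$, finds $f_q(n,m)$ and an extremal graph in time polynomial in $n$.
\end{corollary}

Our last result concerns $m=t_r(n)$. Lazebnik conjectured (see \cite{LPW}) that $T_r(n)$ is the only extremal graph whenever $q\geq r$. This is known for $q=r+1$ \cite{LazebnikTofts,LPS} and for $(r,q)=(2,4)$ \cite{Tofts}. For large $n$ it is also known when $r$ divides $q$ \cite{Norin} and when $r=2$ \cite{Fuentes}. Ma and Naves \cite{MaNaves} disproved the conjecture in general, with counterexamples in which $q$ is as large as about $r^2/(200\log r)$. They also proved that for large $r$ and $q\geq100r^2/\log r$ every extremal graph is within $o(n^2)$ edges of $T_r(n)$. We make this exact.

\begin{theorem}\label{thm-turan}
Let $r$ be sufficiently large and let $q\geq100r^2/\log r$. For all sufficiently large $n$, the graph $T_r(n)$ has more proper $q$-colorings than any other graph with $n$ vertices and $t_r(n)$ edges.
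\end{theorem}

The proof of Theorem \ref{thm-count} uses Zykov symmetrization \cite{Zykov}, applied to a whole independent set at once and with fractional multiplicities. (A continuous symmetrization that preserves several quantities appears in work of F\"uredi and Maleki \cite{FurediMaleki}.) The other proofs, like those in \cite{EngbersGalvin,LPS}, follow the stability method. They rely on the descriptions of optimal vectors in \cite{LPS,MaNaves}. From \cite{LPS} we also borrow two devices: inserting a small complete bipartite graph to make up a shortfall of edges, and passing from a sparse graph to a dense core. The main difficulty in Theorem \ref{thm-exact} is that the placement of the last $O(n)$ missing edges may affect only an exponentially small proportion of the colorings. We handle this by comparing those few colorings directly with the ones created by deleting a star.

Theorems \ref{thm-count}, \ref{thm-stability}, \ref{thm-exact} and \ref{thm-turan} are proved in Sections \ref{sec-count}, \ref{sec-stability}, \ref{sec-exact} and \ref{sec-turan} respectively. Section \ref{sec-remarks} contains some open questions.

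\section{Proof of Theorem \ref{thm-count}}\label{sec-count}

A map $\phi$ {\em respects} $L$ if $\phi(v)\in L(v)$ for all $v$. Every such map is an $H$-coloring of $K(L)$, and this gives the lower bound.

For the upper bound we may assume that $G$ has an $H$-coloring. Since $H$ is loopless, $V(G)$ can be partitioned into at most $q$ independent sets. Let $I$ be one of them. Let $\phi$ range over the $H$-colorings of $G-I$ that extend to $G$, and for $v\in I$ let $a_v(\phi)\in[q]$ be the number of colors then available at $v$. The function
\[
F(y)=\sum_\phi\prod_{v\in I}a_v(\phi)^{y_v}
\]
is convex on $\mathbb R^I$, and $F(1,\ldots,1)=\hom(G,H)$. Consider the polytope defined by
\[
y\geq0,\qquad\sum_{v\in I}y_v=|I|,\qquad\sum_{v\in I}d(v)y_v=\sum_{v\in I}d(v).
\]
It has an extreme point $y$ with $F(y)\geq\hom(G,H)$, and $y$ has at most two non-zero coordinates. If it has two, round up the one belonging to a vertex of larger or equal degree, and round down the other. In either case we obtain an integer vector $y'$ with sum $|I|$ such that $\sum d(v)y'_v\geq\sum d(v)$ and $F(y')\geq F(y)/q$.

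Replace $I$ by an independent set consisting of $y'_v$ copies of each $v$. The new graph has $n$ vertices, at least $m$ edges, and at least $\hom(G,H)/q$ $H$-colorings. Vertices outside $I$ that had equal neighborhoods still do. So after treating each independent set in turn we reach a graph $G'$ with at least $m$ edges, with $\hom(G',H)\geq q^{-q}\hom(G,H)$, and with at most $2q$ classes of vertices having equal neighborhoods.

For an $H$-coloring of $G'$, give each vertex the list of all colors used on its class. At most $2^{2q^2}$ list assignments $L$ arise in this way. Each satisfies $G'\subseteq K(L)$, and so is respected by at most $M$ maps. This proves the upper bound.

\medskip

\noindent\textbf{Convention:} From now on $H=K_q$ with $q\ge2$. A {\em coloring} is a proper $q$-coloring, and $P(G)=\hom(G,K_q)$. The {\em profile} of $L$ is the vector $x$ in which $x_A$ counts the vertices with list $A$. We write $w(L)=w(x)$, the {\em weight} of $L$, and $e(L)=e(x)$, the number of edges of $K(L)$. Shrinking a list never destroys an edge of $K(L)$.

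\medskip

Let $g(n,m)$ be the largest weight of a list assignment with $e(L)\geq m$. We have shown that $\log f_q(n,m)=g(n,m)+O_q(1)$, and clearly $g(n,m)\leq n\OPT_q(m/n^2)$. For the reverse inequality we first observe that, for $m\leq t_q(n)$ and $t\geq0$,
\begin{equation}\label{eq-buy}
g(n,m-t)\leq g(n,m)+2^{q+1}\lceil\sqrt t\rceil\log q.
\end{equation}
Indeed, let $L$ attain $g(n,m-t)$. If some list with two distinct colors $c,c'$ occurs at least $2\lceil\sqrt t\rceil$ times, shrink $\lceil\sqrt t\rceil$ of its copies to $\{c\}$ and as many to $\{c'\}$. This creates at least $t$ edges and gives (\ref{eq-buy}). If there is no such list, then $w(L)\leq2^{q+1}\lceil\sqrt t\rceil\log q$, while $T_q(n)$ shows that $g(n,m)\geq0$.

Now let $\alpha$ be optimal for $m/n^2$. Round the coordinates of $n\alpha$ down, and assign the fewer than $2^q$ remaining vertices to lists independently, with probabilities proportional to the fractional parts. The resulting profile $x$ has mean $n\alpha$ and is within $O_q(1)$ of $n\alpha$. As $e$ is quadratic, $\mathbb E\,e(x)\geq m-O_q(1)$. So some outcome has $e(x)\geq m-O_q(1)$ and $w(x)\geq nw(\alpha)-O_q(1)$, and (\ref{eq-buy}) completes the proof.

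\section{Proof of Theorem \ref{thm-stability}}\label{sec-stability}

We need three known facts about the optimization problem. The first is that $\OPT_q$ is continuous \cite[Section 3]{LPS}. The second is \cite[Theorem 3.1 and Proposition 2.4]{MaNaves}; the case $\gamma=0$ is trivial, with $k=1$.

\begin{theorem}[Ma and Naves]\label{thm-MN}
Let $0\leq\gamma\leq(q-1)/(2q)$ and let $\alpha$ be optimal for $\gamma$. Then $e(\alpha)=\gamma$, and there is a partition $A_1,\ldots,A_k$ of $[q]$ such that the support of $\alpha$ is $\{A_1,\ldots,A_k\}$ or $\{A_1,\ldots,A_k,A_1\cup A_2\}$.
\end{theorem}

The third is from \cite[Section 3.2]{LPS}, where it is stated for $a\geq3$. The case $a=2$ is immediate from the AM--GM inequality. Put $\kappa_a=2\sqrt{\log a\cdot\log(a/(a-1))}$.

\begin{theorem}[Loh, Pikhurko and Sudakov]\label{thm-LPS}
Let $a\geq2$. For all sufficiently small $\gamma>0$ we have $\OPT_a(\gamma)=\log a-\kappa_a\sqrt\gamma$, and every optimal vector has support $\{\{c\},[a]\setminus\{c\},[a]\}$ for some $c\in[a]$.
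\end{theorem}

For a graph $F$ define the {\em penalty} $\pi_a(F)=|V(F)|\log a-\log\hom(F,K_a)$. It is non-negative, additive over components, and unaffected by isolated vertices. Let $a\geq2$, and let $v^+(F)$ be the number of non-isolated vertices of $F$. Then
\begin{equation}\label{eq-penalty}
\pi_a(F)\geq\kappa_a\sqrt{e(F)}-O_a(1)\qquad\text{and}\qquad\pi_a(F)\geq\frac{v^+(F)}{2a}.
\end{equation}
For the first bound, add many isolated vertices and apply Theorems \ref{thm-count} and \ref{thm-LPS}. For the second, note that $F$ contains a forest with at least $v^+(F)/2$ edges.

\medskip

\noindent\textbf{Convention:} We work with sequences of graphs $G$ having $n\to\infty$ vertices and $m\leq t_q(n)$ edges, and we suppress the index. Implied constants may depend on $q$ and on the sequence, and all assertions are for large $n$. We pass to subsequences freely. In particular we assume that $m/n^2\to\gamma$, that any object chosen from a fixed finite set is constant, and that any non-negative quantity under discussion either is bounded or tends to infinity.

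\medskip

Call the sequence {\em near-extremal} if $P(G)=\Omega(f_q(n,m))$. For such a sequence, (\ref{eq-buy}) gives
\begin{equation}\label{eq-compare}
w(L)\leq\log P(G)+O(1)\quad\text{whenever }e(L)\geq m-O(1).
\end{equation}

Given a $k$-labeling $J$ of $V(G)$, put
\[
V_i=\{v:J(v)=\{i\}\},\qquad S_i=\{v:i\in J(v)\},
\]
and call $v$ {\em wide} if $|J(v)|\geq2$. Let $B=E(G)\setminus E(K(J))$ be the set of {\em extra} edges, and let $D=E(K(J))\setminus E(G)$ be the set of {\em missing} edges. Thus $e(K(J))=m-|B|+|D|$. For an ordered partition $\sigma=(A_1,\ldots,A_k)$ of $[q]$ into non-empty sets, let $L_\sigma(v)=\bigcup_{i\in J(v)}A_i$. Then $K(L_\sigma)=K(J)$.

We first find a single list assignment that captures a positive proportion of the colorings.

\begin{lemma}\label{lem-rough}
For a near-extremal sequence there are a $k$-labeling $J$ and a partition $\sigma=(A_1,\ldots,A_k)$ of $[q]$ such that:
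\begin{itemize}
\item[(i)] $\Omega(P(G))$ colorings of $G$ respect $L_\sigma$;
\item[(ii)] the profile of $L_\sigma$, divided by $n$, converges to a vector $\alpha$ that is optimal for $\gamma$ and has support $\{A_1,\ldots,A_k\}$ or $\{A_1,\ldots,A_k,A_1\cup A_2\}$;
\item[(iii)] every vertex is in $o(n)$ extra edges, and $|D|=o(n^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with the procedure of Kleitman and Winston \cite{KleitmanWinston}. Order $V(G)$. Given an independent set $I$, start with $U=V(G)$. As long as $G[U]$ has a vertex of degree greater than $n^{2/3}$, select the first such vertex $v$. If $v\notin I$ remove $v$ from $U$, and if $v\in I$ remove its neighbors. The final set $U$ contains $I$ and induces a graph of maximum degree at most $n^{2/3}$. It is determined by the selected vertices that lie in $I$, and there are at most $n^{1/3}$ of these.

Applying this to each color class, we obtain a family $\mathcal L$ of at most $e^{\sqrt n}$ list assignments such that every coloring respects one of them, and such that
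\begin{equation}\label{eq-container}
\{v:c\in L(v)\}\text{ induces maximum degree at most }n^{2/3}\quad\text{for all }L\in\mathcal L,\ c\in[q].
\end{equation}
Discard the members of weight less than $\log P(G)-2\sqrt n$. They account for $o(P(G))$ colorings. Each remaining $L$ has weight at least $n\OPT_q(\gamma)-o(n)$, and $K(L)$ contains all but $o(n^2)$ edges of $G$.

Fix $L_0\in\mathcal L$, and let $\beta$ be the limit of its normalized profile. Then $\beta$ is optimal, so $e(\beta)=\gamma$. Hence $G$ and $K(L_0)$ differ in at most $\varepsilon^3n^2$ edges, for some $\varepsilon=o(1)$ with $\varepsilon\geq n^{-1/10}$. For $L\in\mathcal L$ and $A$ in the support of $\beta$, let $\psi_L(A)$ be the set of colors that lie in $L(v)$ for at least $\varepsilon n$ vertices $v$ with $L_0(v)=A$. This set is non-empty. If $A\cap A'=\emptyset$ then $\psi_L(A)\cap\psi_L(A')=\emptyset$, since otherwise one of the sets in (\ref{eq-container}) would span at least $(\varepsilon^2-\varepsilon^3)n^2$ edges.

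There are boundedly many possible maps $\psi_L$. So for some $\psi$, the family $\mathcal L'=\{L\in\mathcal L:\psi_L=\psi\}$ accounts for $\Omega(P(G))$ colorings. Put $L_1(v)=\psi(L_0(v))$ where this is defined, and $L_1(v)=[q]$ at the remaining $o(n)$ vertices. Then $K(L_1)$ contains all but $o(n^2)$ edges of $G$, and every $L\in\mathcal L'$ satisfies $L(v)\subseteq L_1(v)$ at all but $o(n)$ vertices. The limit $\alpha$ of the normalized profile of $L_1$ is therefore optimal. It follows that $G$ and $K(L_1)$ differ in $o(n^2)$ edges. It also follows that $w(L_1)\le w(L)+o(n)$, so that $L$ and $L_1$ agree at all but $o(n)$ vertices, uniformly over $L\in\mathcal L'$.

Let $\sigma=(A_1,\ldots,A_k)$ be the partition that Theorem \ref{thm-MN} associates with $\alpha$, and let $T_i=\{v:A_i\subseteq L_1(v)\}$. Choose $\zeta=o(1)$ with $\zeta n\geq n^{2/3}$ such that $T_i$ differs from $\{v:c\in L(v)\}$ in at most $\zeta n$ vertices, for all $i$, all $c\in A_i$ and all $L\in\mathcal L'$. Define
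\[
J(v)=\{i:v\text{ has at most }2\zeta n\text{ neighbors in }T_i\}.
\]
By (\ref{eq-container}), $L(v)\subseteq L_\sigma(v)$ for every $v$ and every $L\in\mathcal L'$. So the labels are non-empty and (i) holds.

Fix $L\in\mathcal L'$. For all but $o(n)$ vertices $v$, the lists $L_1(v)$ and $L(v)$ are equal and lie in the support of $\alpha$, and the neighborhoods of $v$ in $G$ and in $K(L_1)$ differ in $o(n)$ vertices. Consider such a $v$. If $A_i\subseteq L_1(v)$, then $i\in J(v)$. Otherwise $A_i\cap L_1(v)=\emptyset$, so $v$ has $\Omega(n)$ neighbors in $T_i$ and $i\notin J(v)$. Thus $L_\sigma(v)=L_1(v)$, which proves (ii). It also shows that $S_i$ and $T_i$ differ in $o(n)$ vertices, which gives the first part of (iii). The second part holds because $e(\alpha)=\gamma$.
\end{proof}

Put $a_i=|A_i|$. We now index profiles by labels, and write $\alpha_i$ and $\alpha_{12}$ for the coordinates of $\alpha$ at $\{i\}$ and $\{1,2\}$ (with $\alpha_{12}=0$ if $k=1$). Any vector $x$ indexed by labels satisfies
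\begin{equation}\label{eq-edges}
2e(x)=\Big(\sum_Ix_I\Big)^2-\sum_{i=1}^k\Big(\sum_{I\ni i}x_I\Big)^2+\sum_{I,I'}(|I\cap I'|-1)^+x_Ix_{I'},
\end{equation}
where $t^+=\max\{t,0\}$ and the last sum is over ordered pairs.

\begin{lemma}\label{lem-dichotomy}
The labeling in Lemma \ref{lem-rough} can be chosen so that one of the following holds.
\begin{itemize}
\item[(A)] We have $|B|=O(1)$ and $|D|=O(n)$, and $O(1)$ vertices have labels of size at least three. If $\alpha_{12}>0$, then $J$ is $O(1)$-standard.
\item[(B)] There are no wide vertices, $|B|\to\infty$ and $|D|=O(\sqrt{|B|})$. For some $i$ with $a_i\geq2$, all but $O(1)$ extra edges lie in $V_i$, and $\pi_{a_i}(G[V_i])\leq\kappa_{a_i}\sqrt{|B|}+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=w(L_\sigma)$, $b_i=e(G[V_i])$, $b=\sum b_i$ and $p_i=\pi_{a_i}(G[V_i])$. Let $B'$ be the set of extra edges that meet a wide vertex, so that $|B|=b+|B'|$. Let $\nu$ be the size of a largest matching in $B'$, and let $u\geq\nu$ be the number of wide vertices. By (iii), $b=o(n^2)$ and $|B'|\leq\nu\cdot o(n)$.

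Choose a uniformly random map respecting $L_\sigma$. It is proper on all the $G[V_i]$ with probability $\exp(-\sum p_i)$. Given its values on the $V_i$, the $\nu$ edges of a matching in $B'$ are monochromatic independently, each with probability at least $q^{-2}$. So (i) gives
\begin{equation}\label{eq-upper}
\log P(G)\leq w-\sum_ip_i-\nu/q^2+O(1).
\end{equation}

Fix $\delta>0$ such that $|V_i|\geq\delta n$ for all $i$. To {\em narrow} a wide vertex is to replace its label by a one-element subset. This joins the vertex to all of some $V_j$ to which it was not joined before. So it creates at least $\delta n$ edges, and it costs at most $\log q$ in weight.

\medskip

\noindent\textbf{Case 1: $b=O(1)$.} Narrow $\lceil|B'|/(\delta n)\rceil\leq\nu$ vertices. This costs $o(\nu)+O(1)$ and brings the number of edges to at least $m+|D|-b$. Then give the list $[q]$ to $\lfloor|D|/n\rfloor=o(n)$ vertices of $V_1$. Each of them loses fewer than $n$ edges and gains at least $1/q$ in weight (note that $k\geq2$ if $D\neq\emptyset$). By (\ref{eq-compare}),
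\[
w-o(\nu)+\frac{|D|}{qn}\leq\log P(G)+O(1).
\]
Together with (\ref{eq-upper}), this gives $\nu=O(1)$, $|D|=O(n)$ and $\log P(G)=w+O(1)$.

In particular some bounded set $X$ meets all extra edges. Suppose that $v\in X$, $j\in J(v)$ and $|N_G(v)\cap S_j|\to\infty$. Then only $o(e^w)=o(P(G))$ colorings respect $L_\sigma$ and give $v$ a color from $A_j$. For each such pair, remove $j$ from $J(v)$. Property (i) survives, so no label becomes empty. Properties (ii) and (iii) and the estimates $|D|=O(n)$ and $\log P(G)=w+O(1)$ also survive, and now $|B|=O(1)$.

Let $x$ be the profile of the new labeling, so that $e(x)\geq m-O(1)$. Put $\lambda_i=\lim|S_i|/n$. A vertex with label $I$ has degree $(\partial_I+o(1))n$ in $K(J)$, where
\[
\partial_I=1-\sum_{i\in I}\lambda_i+\begin{cases}\alpha_{12}&\text{if }\{1,2\}\subseteq I,\\0&\text{otherwise.}\end{cases}
\]
If $N=o(n)$ and the vector $d$ has entries $O(N)$, then
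\begin{equation}\label{eq-linear}
e(x+d)=e(x)+n\sum_I\partial_Id_I+o(Nn).
\end{equation}

Suppose that $x_I\to\infty$ for some $I$ with $|I|\geq3$. Choose an integer $N\to\infty$ with $N\leq x_I$ and $N=o(n)$. Choose also $j\in I\setminus\{1,2\}$ and $i\in I\setminus\{j\}$. Replace $N$ pairs of labels $I,\{i\}$ by $I\setminus\{j\},\{i,j\}$. With $a'=\sum_{l\in I\setminus\{i,j\}}a_l\geq1$ we have
\[
(a'+a_i)(a_i+a_j)>(a'+a_i+a_j)a_i,
\]
so the weight increases by $\Omega(N)$. Since $\partial_I+\partial_{\{i\}}=\partial_{I\setminus\{j\}}+\partial_{\{i,j\}}$, only $o(Nn)$ edges are lost, and we can recover them by narrowing $o(N)$ vertices. This contradicts (\ref{eq-compare}).

Finally suppose that $\alpha_{12}>0$ and that $x_I\to\infty$ for some pair $I=\{i,j\}\neq\{1,2\}$. Write $\one_I$ for the unit vector at $I$. Put $y=\alpha_{12}/\alpha_2$ and
\[
d=(\one_I-\one_{\{i\}}-\one_{\{j\}})-(\one_{\{1,2\}}-\one_{\{1\}}-\one_{\{2\}})+y(\one_{\{1\}}-\one_{\{1,2\}}).
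\]
The coordinates of $d$ sum to zero, and $\sum_{I'}\partial_{I'}d_{I'}=-\alpha_{12}+y\alpha_2=0$. By (\ref{eq-edges}), $2e(d)=-y^2+1+(1+y)^2>0$. So for small $t>0$ the vector $\alpha+td$ is a probability vector with $e(\alpha+td)>\gamma$. By Theorem \ref{thm-MN} it is not optimal for $\gamma$, and hence $w(d)<0$. Take $N$ as before and replace $x$ by $x-Nd$, rounding $Ny$ to an integer. The weight increases by $\Omega(N)$, and by (\ref{eq-linear}) only $o(Nn)$ edges are lost. Narrowing $o(N)$ vertices again contradicts (\ref{eq-compare}). Thus (A) holds.

\medskip

\noindent\textbf{Case 2: $b\to\infty$.} By (i), $b_i=0$ whenever $a_i=1$. Let $\kappa=\min\{\kappa_{a_i}:a_i\geq2\}$. By (\ref{eq-penalty}),
\begin{equation}\label{eq-sumpen}
\sum_ip_i\geq\kappa\sum_i\sqrt{b_i}-O(1)\geq\kappa\sqrt b-O(1).
\end{equation}
On the other hand, for any $t=o(n^2)$ we can {\em insert} at least $t$ edges at a cost of at most $\kappa\sqrt t+O(1)$ in weight. To do so, take $i$ attaining $\kappa$ and $c\in A_i$, and put $\xi=\log a_i/\log(a_i/(a_i-1))$. Shrink $\lceil\sqrt{t/\xi}\rceil$ of the lists in $V_i$ to $\{c\}$, and $\lceil\sqrt{t\xi}\rceil$ others to $A_i\setminus\{c\}$.

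Suppose that $u\geq1$. If $\delta nu\geq|B|$, we reach $m$ edges by narrowing $\lceil|B|/(\delta n)\rceil$ vertices, at a cost of $o(\sqrt b)+o(\nu)$. This contradicts (\ref{eq-compare}), (\ref{eq-upper}) and (\ref{eq-sumpen}). Otherwise narrow all $u$ wide vertices and insert $t=|B|-\delta nu$ edges. As $|B'|=o(nu)$, we have $t\leq b-\delta nu/2$, so the total cost is at most
\[
\kappa\sqrt b-u\Big(\frac{\kappa\delta n}{4\sqrt b}-\log q\Big)+O(1).
\]
Since $n/\sqrt b\to\infty$, this contradicts the same three inequalities. Hence $u=0$ and $|B|=b$.

Inserting $(b-|D|)^+$ edges and using (\ref{eq-compare}) and (\ref{eq-upper}), we now get
\[
\sum_ip_i\leq\kappa\sqrt{(b-|D|)^+}+O(1).
\]
Compare this with (\ref{eq-sumpen}). First, it gives $|D|=O(\sqrt b)$. Second, if $b_i$ is the largest of $b_1,\ldots,b_k$, it gives $\sqrt{b_i}+\sqrt{b-b_i}\leq\sqrt b+O(1)$, and squaring shows that $b-b_i=O(1)$. Third, $p_i\leq\kappa_{a_i}\sqrt b+O(1)$. Thus (B) holds.
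\end{proof}

In case (B) the extra edges themselves form a near-extremal graph, on a smaller scale. Applying the two lemmas to that graph leads to the structure that we need.

\begin{lemma}\label{lem-fine}
A near-extremal sequence has a $k$-labeling $J$, with $k\leq q$, such that $\mu=\min_i|V_i|$ tends to infinity and:
\begin{itemize}
\item[(i)] $|B|=O(1)$ and $|D|=O(\mu)$;
\item[(ii)] $O(1)$ vertices have labels of size at least three, and either $J$ is $O(1)$-standard or there are $o(\mu)$ wide vertices;
\item[(iii)] $|N_G(v)\cap S_j|\to\infty$, uniformly over all $v$ and all $j\notin J(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (A) of Lemma \ref{lem-dichotomy} we have $\mu=\Omega(n)$, and (i) and (ii) hold.

In case (B) write $b=|B|$ and $a=a_i$. By (\ref{eq-penalty}), $G[V_i]$ has $O(\sqrt b)=o(n)$ non-isolated vertices. For a large constant $M$, let $F$ be the graph induced by a set of $n'=\lceil M\sqrt b\rceil$ vertices of $V_i$ that includes all of them. Then $e(F)/n'^2\to M^{-2}$, and by Theorems \ref{thm-count} and \ref{thm-LPS} the sequence $F$ is near-extremal for $a$ colors. Apply Lemmas \ref{lem-rough} and \ref{lem-dichotomy} to it. By Theorem \ref{thm-LPS} we obtain a $2$-labeling in which each of the three labels occurs $\Omega(n')$ times. There are wide vertices, so $F$ is in case (A): it has $O(1)$ extra edges and $O(\sqrt b)$ missing edges.

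Extend this labeling to $G$ by giving the label $\{1,2\}$ to the rest of $V_i$, and a new singleton label to each of the other parts. Since $a\geq2$, this uses at most $q$ indices. The labeling is $0$-standard and has $\mu=\Theta(\sqrt b)$, so (i) and (ii) hold.

It remains to arrange (iii) in both cases. By (i), there are only $O(1)$ pairs $(v,j)$ with $j\notin J(v)$ and $|N_G(v)\cap V_j|<\mu/2$. For each of these pairs for which $|N_G(v)\cap S_j|$ is bounded, add $j$ to $J(v)$. This changes $O(1)$ labels, creates $O(1)$ extra edges and no missing edges, and establishes (iii).
\end{proof}

If Theorem \ref{thm-stability} were false, there would be a counterexample for each $C$. A graph with at most $C$ edges is not a counterexample (take $k=1$), so $n\to\infty$ as $C\to\infty$. The counterexamples would form a near-extremal sequence, contradicting Lemma \ref{lem-fine}(i).

\section{Proof of Theorem \ref{thm-exact}}\label{sec-exact}

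Throughout this section $G$ is a sequence of extremal graphs, $J$ is a labeling as in Lemma \ref{lem-fine}, and $K=K(J)$. If $k=1$ then $G$ has $O(1)$ edges and is of type (b), so we assume $k\geq2$.

Renumber the indices so that no label of size two is more frequent than $\{1,2\}$. Let $u$ now be the number of vertices with labels of size two, and let $h$ be the number of these whose label is not $\{1,2\}$. Let $z_0$ be a vertex in the largest number of missing edges, let $\Delta$ be that number, and put $s=|D|-\Delta$. By Lemma \ref{lem-fine}, $s=O(\mu)$, and if $h\to\infty$ then $u=o(\mu)$. Our main task is to deal with the possibility that $h$ or $s$ is unbounded.

For a set $R$ of vertices define
\[
\Phi_J(R)=\sum_\sigma\ \prod_{v\notin R}|L_\sigma(v)|\prod_{v\in R}\big(|L_\sigma(v)|-1\big),
\]
where $\sigma$ runs over the ordered partitions of $[q]$ into $k$ non-empty sets. We omit the subscript when the labeling is $J$. For $R'\subseteq R$ we have
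\begin{equation}\label{eq-decay}
\Phi(R)\leq e^{-|R\setminus R'|/q}\,\Phi(R').
\end{equation}
The next two lemmas show that these quantities give both a lower bound for the colorings gained by deleting a star, and an upper bound for the colorings gained by deleting $D$. The first holds for every $k$-labeling with $k\le q$. Put $\eta=q^{-q-2}$.

\begin{lemma}\label{lem-gain}
Let $z$ be a vertex and let $j\notin J(z)$.
\begin{itemize}
\item[(i)] Let $G'$ be obtained from $K$ by deleting some edges at $z$, and suppose that $N_{G'}(z)\cap S_j=R\cup\{y\}$ with $y\notin R$. Then $P(G'-zy)\geq P(G')+\eta\Phi(R)$.
\item[(ii)] If $R$ is a proper subset of $N_K(z)\cap S_j$, then deleting from $K$ all edges between $z$ and $S_j\setminus R$ gives a graph with at least $P(K)+\eta\Phi(R)$ colorings.
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $q^q$ partitions $\sigma$. Take one that contributes most to $\Phi(R)$, and take $c\in A_j$. Give $z$ and $y$ the color $c$, color each $v\in R$ from $L_\sigma(v)\setminus\{c\}$, and color every other vertex from its list. No vertex outside $S_j$ has $c$ in its list. So we obtain at least $\eta\Phi(R)$ colorings of $G'-zy$, none of which is a coloring of $G'$. This proves (i). For (ii), apply (i) to the last edge deleted.
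\end{proof}

For $j\notin J(z)$ put $R_{z,j}=N_G(z)\cap N_K(z)\cap S_j$.

\begin{lemma}\label{lem-violators}
To each coloring $\phi$ of $G$ one can assign a partition $\sigma(\phi)$ in such a way that the set
\[
Y(\phi)=\{v:\phi(v)\notin L_{\sigma(\phi)}(v)\}
\]
has size $O(1+h+\sqrt s)$ and takes at most $\exp O(1+h+\sqrt s\log(s+2))$ values. For any set $Y$ and any $z\in Y$, the number of colorings with $Y(\phi)=Y$ is at most
\[
q^{|Y|}\sum_{j\notin J(z)}\Phi(R_{z,j}\setminus Y).
\]
\end{lemma}

\begin{proof}
Let $Y_0$ consist of $z_0$ and the wide vertices not labeled $\{1,2\}$, so that $|Y_0|=h+O(1)$. For each color $c$ let $I_c=\phi^{-1}(c)\setminus Y_0$, choose $j$ to maximize $|I_c\cap S_j|$, and place $c$ in $A_j$.

For $i\neq j$, the set $I_c\cap(S_i\setminus S_j)$ is no larger than $I_c\cap(S_j\setminus S_i)$. Outside $Y_0$, labels that intersect are nested, so these two sets are completely joined in $K$. All the edges between them are missing, and none of them meets $z_0$. Hence the first set has at most $\sqrt s$ vertices, each of which lies on one of the $s$ missing edges that avoid $z_0$. Every vertex of $Y(\phi)\setminus Y_0$ belongs to such a set for some $c$ and $i$. So $Y(\phi)\setminus Y_0$ is a subset of size at most $q^2\sqrt s$ of a fixed set of at most $2s$ vertices, and the two bounds follow. In particular $|Y(\phi)|=o(\mu)$. Thus each $V_i$ has a vertex outside $Y(\phi)$, and each $A_i$ is non-empty, as required.

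For the last assertion, fix $\sigma(\phi)$ and the colors on $Y$. The color of $z$ lies in $A_j$ for some $j\notin J(z)$. The vertices outside $Y$ are colored from their lists. Those in $R_{z,j}$ have the color of $z$ in their lists and cannot use it.
\end{proof}

Let $X$ be the set of vertices that lie in at least $\mu/2$ missing edges, so that $|X|=O(1)$. For $z\notin X$ we have $|R_{z,j}|\geq\mu/2$, and for all $z$ we have $|R_{z,j}|\to\infty$ by Lemma \ref{lem-fine}. Sum the bound of Lemma \ref{lem-violators} over the non-empty sets $Y$ that occur, choosing $z\notin X$ whenever $Y\not\subseteq X$. According as the sets $Y\subseteq X$ or the other sets contribute more, we find that
\begin{equation}\label{eq-exceptional}
|\{\phi:Y(\phi)\neq\emptyset\}|\leq N\Phi(R),
\end{equation}
where $R=R_{z,j}\setminus Y$ for some $Y$, $z$ and $j$, and one of the following holds:
\begin{itemize}
\item[(E1)] $N=O(1)$ and $|R|\to\infty$;
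\item[(E2)] $\log N=O(1+h+\sqrt s\log(s+2))$ and $|R|\geq\mu/3$.
\end{itemize}
In both cases
\begin{equation}\label{eq-omitted}
|(N_K(z)\cap S_j)\setminus R|\leq\Delta+O(1+h+\sqrt s).
\end{equation}
The colorings with $Y(\phi)=\emptyset$ are colorings of $K$, and there are at most $\Phi(\emptyset)$ of them.

Say that $G$ is {\em replaceable} if there is an $O(1)$-standard $k$-labeling $J'$ of $V(G)$, in which the number of vertices with each singleton label tends to infinity, such that $e(K(J'))>m$ and $P(K(J'))\geq P(G)$. We will see at the end that this can happen only when $m>t_{q-1}(n)$.

\begin{lemma}\label{lem-s}
If $h=O(1)$ and $s\to\infty$, then $G$ is replaceable.
\end{lemma}

\begin{proof}
Take $R$, $z$ and $j$ from (\ref{eq-exceptional}), and form $R'$ by removing $\min\{|R|,\lfloor s/2\rfloor\}$ vertices from $R$. The number removed tends to infinity. In case (E2) it is $\Omega(s)$, while $\log N=o(s)$. So in both cases (\ref{eq-decay}) gives
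\[
P(G)-P(K)\leq N\Phi(R)\leq o(1)\cdot\Phi(R').
\]
By (\ref{eq-omitted}), the number of edges of $K$ between $z$ and $S_j\setminus R'$ is at most
\[
\Delta+s/2+O(\sqrt s)<|D|-|B|=e(K)-m.
\]
As $G$ is extremal, Lemma \ref{lem-gain}(ii) gives $P(G)-P(K)\geq\eta\Phi(R')$. The two estimates force $P(G)=P(K)$, and we may take $J'=J$.
\end{proof}

When $h$ is unbounded we merge all the labels of size two. Convexity protects the main term, and the edges gained pay for the error terms.

\begin{lemma}\label{lem-h}
If $h\to\infty$, then $G$ is replaceable.
\end{lemma}

\begin{proof}
Recall that $u=o(\mu)$. For a pair $I\subseteq[k]$, let $u_I$ be the number of vertices labeled $I$. Form a labeling $J_I$ by giving the label $I$ to all $u$ vertices with labels of size two, and then moving $O(u)$ vertices between the sets $V_i$ so as to restore every $|S_i|$. This is possible because the first step preserves $\sum_i|S_i|$ and changes each $|S_i|$ by at most $u$.

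The profile of $J$ is the average of the profiles of the $J_I$, with weights $u_I/u$. The quantity $\Phi_J(\emptyset)$ is a sum of exponentials of linear functions of the profile, and so is convex in it. Hence some $J'=J_I$ satisfies
\begin{equation}\label{eq-convex}
\Phi_{J'}(\emptyset)\geq\Phi_J(\emptyset).
\end{equation}
Up to renumbering, $J'$ is $O(1)$-standard. Write $K'$, $V'_i$ and $S'_i$ for the objects associated with it. By (\ref{eq-edges}),
\[
e(K')-e(K)=\frac12\Big(u^2-\sum_Iu_I^2\Big)+O(u)\geq\frac{uh}2-O(u),
\]
and so
\begin{equation}\label{eq-budget}
e(K')-m\geq\Delta+s+uh/3.
\end{equation}

Let $U$ be the set of vertices that are wide or have been relabeled, so that $|U|=O(u)$. If a set $Q$ is disjoint from $U$, then $\Phi_J(Q)\leq q^{|U|}\Phi_{J'}(Q)$. Put $\tau=\lfloor\min\{s+uh,\mu\}/10\rfloor$, and note that
\[
u+\sqrt s\log(s+2)=o(\tau).
\]

The sum $\Phi_{J'}(\emptyset)$ counts the pairs $(\sigma,\phi)$ in which $\phi$ respects the lists defined by $J'$ and $\sigma$. If for each $i$ every color of $A_i$ appears on $V'_i$, then $\phi$ determines $\sigma$. Therefore $\Phi_{J'}(\emptyset)\leq P(K')+q\sum_i\Phi_{J'}(V'_i)$. With (\ref{eq-exceptional}) and (\ref{eq-convex}), this gives
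\begin{equation}\label{eq-errors}
P(G)-P(K')\leq q\sum_i\Phi_{J'}(V'_i)+N\Phi_J(R).
\end{equation}

Call a set $R'$ {\em affordable} if, for some $i$, it is a proper subset of $V'_i$ with $|S'_i\setminus R'|\leq\Delta+3\tau$. For such a set, apply Lemma \ref{lem-gain}(ii) to $J'$, deleting the edges between $S'_i\setminus R'$ and one vertex of some $V'_l$ with $l\neq i$. By (\ref{eq-budget}) at least $m$ edges remain, so
\begin{equation}\label{eq-affordable}
\eta\Phi_{J'}(R')\leq P(G)-P(K').
\end{equation}
We claim that each term on the right of (\ref{eq-errors}) is at most $o(1)\cdot\Phi_{J'}(R')$ for some affordable $R'$.

For the term $\Phi_{J'}(V'_i)$, remove $\tau$ vertices from $V'_i$ and use (\ref{eq-decay}). For the last term, note that $S'_j\subseteq V_j\cup U$, so that $|S'_j\setminus R|\leq\Delta+o(\tau)$ by (\ref{eq-omitted}). If $|R|\leq2\tau$, then $R'=\emptyset$ is affordable. Also (E1) holds, since $2\tau<\mu/3$, and so the claim follows from (\ref{eq-decay}) and (\ref{eq-convex}). If $|R|>2\tau$, form $R'$ by removing $\tau$ vertices from $R\setminus U\subseteq V'_j$. This set is affordable, and
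\[
N\Phi_J(R)\leq Ne^{-\tau/q}q^{|U|}\Phi_{J'}(R')=o(1)\cdot\Phi_{J'}(R').
\]
This proves the claim. Now (\ref{eq-errors}) and (\ref{eq-affordable}) force $P(G)=P(K')$, and $e(K')>m$ by (\ref{eq-budget}).
\end{proof}

\begin{lemma}\label{lem-star}
Suppose that $h=O(1)$, $s=O(1)$ and $|D|\to\infty$. Then either $G$ is replaceable, or $B=\emptyset$ and $s=0$.
\end{lemma}

\begin{proof}
We have $e(K)>m$, so we may assume that $W=P(G)-P(K)$ is positive. The sets $Y(\phi)$ now have bounded size and take boundedly many values.

Let $Y$ be one of them, let $z\in Y\setminus\{z_0\}$, and let $j\notin J(z)$. The vertex $z$ is in at most $s+1$ missing edges, so $R_{z,j}\setminus Y$ omits only $O(1)$ vertices of $N_K(z)\cap S_j$. Remove $\lfloor\min\{|D|,\mu\}/2\rfloor$ further vertices to obtain $R'$. The graph given by Lemma \ref{lem-gain}(ii) for $R'$ has at least $m$ edges, so $\eta\Phi(R')\leq W$. By (\ref{eq-decay}), $\Phi(R_{z,j}\setminus Y)=o(W)$. Hence, by Lemma \ref{lem-violators}, all but $o(W)$ colorings of $G$ have $Y(\phi)\subseteq\{z_0\}$.

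Choose $j\notin J(z_0)$ to maximize $\Phi(R_{z_0,j})$, and put $Q=R_{z_0,j}$. There are $O(\Phi(Q))$ colorings with $Y(\phi)=\{z_0\}$, and so $W=O(\Phi(Q))$. Since $|Q|\to\infty$, it follows that only $o(\Phi(\emptyset))$ colorings have $Y(\phi)\neq\emptyset$.

Suppose that there is an extra edge. Its ends have intersecting labels, so $\Omega(\Phi(\emptyset))$ colorings of $K$ give them the same color. Then
\[
P(G)\leq P(K)-\Omega(\Phi(\emptyset))+o(\Phi(\emptyset)),
\]
contradicting $W>0$. Thus $B=\emptyset$.

Let $G'$ be obtained from $K$ by deleting only the missing edges at $z_0$. It has $m+s$ edges. Every coloring of $G$ with $Y(\phi)\subseteq\{z_0\}$ is a coloring of $G'$. For $y\in Q$, Lemma \ref{lem-gain}(i) therefore gives
\[
P(G'-z_0y)\geq P(G)-o(W)+\eta\Phi(Q)>P(G).
\]
As $G$ is extremal, $G'-z_0y$ has fewer than $m$ edges, and so $s=0$.
\end{proof}

\begin{lemma}\label{lem-replace}
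If $G$ is replaceable, then $m>t_{q-1}(n)$, and some extremal graph is obtained from $K(J')$ by deleting edges at one vertex.
\end{lemma}

\begin{proof}
Let $K'=K(J')$. Deleting all edges at a vertex labeled $\{1\}$ strictly increases the number of colorings, and so must leave fewer than $m$ edges. We can therefore delete exactly $e(K')-m$ edges at that vertex, and the result is extremal.

Suppose that $k<q$, and delete from $K'$ one edge between a vertex labeled $\{1\}$ and a vertex labeled $\{2\}$. At least $m$ edges remain. A new coloring appears: give these two vertices the color $q$, and give every other vertex an element of its label. This contradicts the extremality of $G$, so $k=q$.

Suppose now that $m\leq t_{q-1}(n)$. If $q=2$ then $m=0$, and $P(K')<2^n=P(G)$, a contradiction. So let $r=q-1\geq2$. Every coloring of $K'$ is constant on each of its $q$ singleton classes. Hence
\[
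P(G)\leq P(K')=q!\prod_v|J'(v)|=O(2^{u'}),
\]
where $u'$ is the number of vertices labeled $\{1,2\}$. Narrow the $O(1)$ other wide vertices, which does not decrease the number of edges. Let $n_1$ and $n_2$ be the numbers of vertices then labeled $\{1\}$ and $\{2\}$. Put $p=n_1+n_2+u'$ and $b=n_1n_2$, so that $b\to\infty$. Then $m\leq E(p)+b$, where
\[
E(p)=\frac12\Big(n^2-p^2-\frac{(n-p)^2}{r-1}\Big)=\frac{r-1}{2r}n^2-\frac r{2(r-1)}\Big(p-\frac nr\Big)^2.
\]
Since $0\leq m\leq t_r(n)$, there is a real $p_0\in[n/r,n]$ with $E(p_0)=m$. It follows that $p\leq p_0+\sqrt{2b}$, and so
\[
u'\leq p-2\sqrt b\leq p_0-(2-\sqrt2)\sqrt b.
\]
On the other hand, put mass $p_0/n$ on one set of two colors, and divide the rest equally among the other $r-1$ single colors. This vector $\alpha$ has $e(\alpha)=m/n^2$, so $P(G)=\Omega(2^{p_0})$ by Theorem \ref{thm-count}. As $b\to\infty$, we have a contradiction.
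\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
Suppose that the theorem fails for every $C$. For each $C$ choose an extremal graph $G\notin\mathcal S$ such that either $m\leq t_{q-1}(n)$, or no extremal graph with the same $n$ and $m$ lies in $\mathcal S$. Every graph with at most $C$ edges lies in $\mathcal S$, so $n\to\infty$ as $C\to\infty$. Pass to a subsequence to which the lemmas of this section apply.

By Lemma \ref{lem-replace}, $G$ is not replaceable. By Lemmas \ref{lem-s} and \ref{lem-h}, both $h$ and $s$ are bounded, and in particular $J$ is $O(1)$-standard. If $|D|=O(1)$ then $G$ is of type (b). If $|D|\to\infty$ then $G$ is of type (a), by Lemma \ref{lem-star}. In either case $G\in\mathcal S$ once $C$ is large, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-turan}}\label{sec-turan}

We will show that placing edges inside the parts of a Tur\'an graph costs more than can be gained by unbalancing the parts. For this we need a lower bound on the penalty with explicit dependence on the number of colors. It comes from the following inequality.

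\begin{theorem}[Sah, Sawhney, Stoner and Zhao \cite{SSSZ}]\label{thm-SSSZ}
If $F$ has no isolated vertices, then for every positive integer $a$,
\[
\hom(F,K_a)\leq\prod_{uv\in E(F)}\hom(K_{d(u),d(v)},K_a)^{1/(d(u)d(v))}.
\]
\end{theorem}

\begin{lemma}\label{lem-uniform}
If $a$ is sufficiently large and $F$ has $b\geq0.4a^2$ edges, then $\pi_a(F)\geq\frac17\sqrt{b(\log a)/a}$.
\end{lemma}

\begin{proof}
First let $xy\geq1.6a^2$. Choosing the set of colors used on one side of $K_{x,y}$, we get
\[
e^{-\pi_a(K_{x,y})}\leq\sum_{j=1}^{a-1}\binom aj\Big(\frac ja\Big)^x\Big(1-\frac ja\Big)^y.
\]
Put $p=j/a$, $\ell=-\log p$ and $\ell'=-\log(1-p)$. Since $p\leq\ell'$ and $p\ell\leq1/e$, we have $p\ell\leq\sqrt{\ell\ell'/e}$, and the same bound holds for $(1-p)\ell'$. Therefore
\[
\log\binom aj\leq a\big(p\ell+(1-p)\ell'\big)\leq2a\sqrt{\ell\ell'/e}\leq\sqrt{xy\ell\ell'}.
\]
Also $x\ell+y\ell'\geq2\sqrt{xy\ell\ell'}$. Finally $\ell\ell'\geq(\log a)/a$: by symmetry we may assume $p\leq1/2$, and then $\ell\ell'\geq p\log(1/p)\geq(\log a)/a$. So each term of the sum is at most $\exp(-\sqrt{xy(\log a)/a})$, and for large $a$,
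\begin{equation}\label{eq-biclique}
\pi_a(K_{x,y})\geq0.9\sqrt{xy(\log a)/a}.
\end{equation}

The quantity $e^{-\pi_a(K_{x,y})}$ is the $y$th moment of the proportion of colors missed by $x$ independent uniform colors. So $\pi_a(K_{x,y})/(xy)$ is non-increasing in $y$, and by symmetry in $x$.

Since $\sum_{uv\in E(F)}d(u)d(v)\leq2b^2$, at least half of the edges of $F$ have $d(u)d(v)\leq4b$. For such an edge, repeated doubling gives $x\geq d(u)$ and $y\geq d(v)$ with $4b<xy\leq8b$. Theorem \ref{thm-SSSZ} and (\ref{eq-biclique}) now give
\[
\pi_a(F)\geq\sum_{uv\in E(F)}\frac{\pi_a(K_{d(u),d(v)})}{d(u)d(v)}\geq\frac b2\cdot0.9\sqrt{\frac{\log a}{8ab}}\geq\frac17\sqrt{\frac{b\log a}a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-turan}]
Fix $r$ and $q$, and put $a=\lfloor q/r\rfloor$. As $r$ is large, $a$ is large and $a\log a\geq90r$. Suppose that there is a sequence of extremal graphs $G\neq T_r(n)$ with $m=t_r(n)$, and take $J$ and $\sigma$ from Lemma \ref{lem-dichotomy}.

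By the theorem of Ma and Naves quoted in the introduction \cite[Theorem 1.4]{MaNaves}, $G$ is within $o(n^2)$ edges of $T_r(n)$. So all but $o(n)$ vertices of $K(J)$ have degree $(1-1/r+o(1))n$. This forces $\alpha_{12}=0$, $k=r$ and $\alpha_i=1/r$ for all $i$. Since $\alpha$ is optimal, $\sigma$ is {\em balanced}, meaning that each $|A_i|$ is $a$ or $a+1$.

There are no wide vertices. In case (B) this is part of Lemma \ref{lem-dichotomy}. In case (A), narrowing them all would produce an $r$-partite graph with more than $t_r(n)$ edges. So $K(J)$ is complete $r$-partite, with parts of sizes $n_i=|V_i|$. Putting $b=|B|$, we have
\[
t_r(n)-e(K(J))=b-|D|\geq0,
\]
and $b\geq1$ because $G\neq T_r(n)$.

Let $\Psi$ be the sum of $\prod_i|A_i|^{n_i}$ over all balanced partitions, and let $\Psi_0$ be the same sum for the part sizes of $T_r(n)$. Counting the colorings that use every color of $A_i$ on the $i$th part, for each $i$, gives $P(T_r(n))\geq(1-o(1))\Psi_0$. Let $\Lambda=\log(\Psi/\Psi_0)$, and let $\Pi$ be the minimum of $\sum_i\pi_{|A_i|}(G[V_i])$ over balanced partitions.

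If $b\to\infty$, then $P(G)=O(e^{-\Pi}\Psi)$ by Lemma \ref{lem-rough}(i). If $b=O(1)$, then $J$ satisfies the conclusions of Lemma \ref{lem-fine} with $|D|=O(1)$. By Lemma \ref{lem-violators} and (\ref{eq-decay}), all but $o(\Phi(\emptyset))$ colorings then respect the lists defined by some partition. Unbalanced partitions contribute only $o(\Psi)$ to $\Phi(\emptyset)$, and so $P(G)\leq(e^{-\Pi}+o(1))\Psi$. To reach the contradiction $P(G)<P(T_r(n))$, it is thus enough to give bounds on $\Pi$ and $\Lambda$, independent of $n$, which show that $\Pi-\Lambda$ is positive for every $b\geq1$ and tends to infinity with $b$.

Put $\theta=\log(1+1/a)\leq1/a$. Up to a factor depending only on $n$, $q$ and $r$, the sum $\Psi$ is the elementary symmetric polynomial of degree $q-ar$ in $e^{\theta n_1},\ldots,e^{\theta n_r}$.

Suppose first that $b\leq a^2$. If $d=n_i-n_j\geq2$, then moving a vertex from the $i$th part to the $j$th adds $d-1$ edges to $K(J)$. It preserves $e^{\theta n_i}e^{\theta n_j}$, and it divides $e^{\theta n_i}+e^{\theta n_j}$ by
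\[
\frac{\cosh(d\theta/2)}{\cosh((d-2)\theta/2)}\leq e^{\theta^2(d-1)/2},
\]
where we have used $\tanh t\leq t$ for $t\ge0$. So it divides $\Psi$ by at most this factor. A sequence of such moves reaches $T_r(n)$ and adds at most $b$ edges. On the other hand, the extra edges cover at least $\sqrt{2b}$ vertices. By (\ref{eq-penalty}),
\[
\Lambda\leq\frac b{2a^2}\leq\frac{\sqrt b}{2a}<\frac{\sqrt{2b}}{2(a+1)}\leq\Pi.
\]

Now suppose that $b>a^2$. Since $t_r(n)\geq\frac{r-1}{2r}n^2-\frac r8$, we have $\sum_i(n_i-n/r)^2\leq2b+r/4$. By the AM--GM inequality, $\Psi_0$ is at least the value that $\Psi$ would take if every $n_i$ were $n/r$. Therefore
\[
\Lambda\leq\frac\theta2\sum_i\Big|n_i-\frac nr\Big|\leq\frac1{2a}\sqrt{r(2b+r/4)}\leq0.08\sqrt{\frac{b\log a}a}.
\]
For any balanced partition there is an $a'\in\{a,a+1\}$ such that the parts receiving $a'$ colors contain at least $b/2\geq0.4a'^2$ edges. Applying Lemma \ref{lem-uniform} to the disjoint union of the graphs induced by these parts, we get $\Pi\geq0.09\sqrt{b(\log a)/a}$. This completes the proof.
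\end{proof}

\section{Concluding Remarks}\label{sec-remarks}

The constant in Theorem \ref{thm-exact} comes from a compactness argument, and we have no explicit bound for it.

\begin{question}
How large must $C$ be in terms of $q$? Which bounded modifications actually occur in case (b) of Theorem \ref{thm-exact}?
\end{question}

Theorem \ref{thm-turan} turns one asymptotic case of Lazebnik's conjecture into an exact one. It is natural to ask whether this can always be done.

\begin{question}
Suppose that every optimal vector for $\gamma=(r-1)/(2r)$ is uniform on a partition of $[q]$ into $r$ sets. Must $T_r(n)$ be the only extremal graph with $t_r(n)$ edges for all large $n$?
\end{question}

Finally, Theorem \ref{thm-count} applies to every loopless $H$, whereas our structural arguments use the form of the optimal vectors for $K_q$.

\begin{question}
Let $H$ be loopless. Is the maximum of $\hom(G,H)$ over graphs with $n$ vertices and $m$ edges always attained by a graph whose vertices have only $O_H(1)$ distinct neighborhoods?
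\end{question}

\end{document}
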